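\documentclass[preprint]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\FF}{{\mathbb F}}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\begin{frontmatter}
\title{Cyclic-by-tame extensions without Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose $k$ is an algebraically closed field of characteristic $p>0$ and $G=\ZZ/p^n\rtimes\ZZ/m$ with $p\nmid m$.
Obus and Pries determined which ramification filtrations arise from $G$-Galois extensions of $k((t))$.
We give a short proof of their theorem which uses neither Witt vectors, nor class field theory, nor the Hasse--Arf theorem.
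The only ramification groups to be calculated are those of the tower $y_r^p-y_r=fy_{r-1}$, and the tame action is handled by averaging.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The subject of this paper is the ramification of Galois extensions of $k((t))$ whose wild inertia group is cyclic.
Here $k$ is algebraically closed of characteristic $p>0$.
We show that a Galois character of $p$-power order can be divided by $p$ in such a way that its conductor is multiplied by exactly $p$, Proposition \ref{Pchain}.
We then list the conductors that arise when the division must respect a tame action, Proposition \ref{Plift}.
These two facts give a new proof of the following result of Obus and Pries \cite[Thm.\ 1.1]{OP} (see Theorem \ref{Tfinal}):

\begin{theorem}\label{Tmain}
Suppose $G=\ZZ/p^n\rtimes\ZZ/m$ is any semi-direct product with $n\geq1$ and $p\nmid m$.
Choose $\sigma\in G$ of order $p^n$ and put $m'=|{\rm Cent}_G(\sigma)|/p^n$.
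Given rational numbers $u_1\leq\cdots\leq u_n$, there is a $G$-Galois extension of $k((t))$ with these as its positive upper ramification breaks exactly when:
\begin{description}
\item[(a)] each $mu_i$ is a positive integer;
\item[(b)] $\gcd(m,mu_1)=m'$;
\item[(c)] $p\nmid mu_1$, and each $u_i$ with $i>1$ either equals $pu_{i-1}$ or satisfies $u_i>pu_{i-1}$ and $p\nmid mu_i$;
\item[(d)] $mu_1\equiv\cdots\equiv mu_n \bmod m$.
\end{description}
\end{theorem}

The case $m=1$ goes back to Schmid \cite{Schmid}.
The proof in \cite{OP} describes the wild part of the extension by a Witt vector in standard form, quotes a formula for the conductor of that vector \cite{Garuti,Thomas}, and follows the tame action through the Witt addition polynomials.
It obtains (a) from the Hasse--Arf theorem and (d) from a separate argument with lower jumps.
The most elementary proof of the conductor formula that we know is due to Elder and Keating \cite{EK}.
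It avoids class field theory, but it needs Artin--Schreier--Witt theory and the leading terms of the addition polynomials.

The proof below does not assume the case $m=1$, the case $n=1$, or any conductor formula.
Its inputs are Hensel's lemma, Kummer theory, Artin--Schreier theory in degree $p$, and the two textbook facts in Section \ref{Sram}.
Necessity and sufficiency are proved together.

The paper is arranged as follows: Section \ref{Sframe} fixes notation;
Section \ref{Scyclic} treats characters of $p$-power order;
Section \ref{Stame} brings in the tame action;
and the theorem is proved in Section \ref{Smain}.

Several ingredients are borrowed.
The tower in Lemma \ref{Ltower} is a rescaled form of the Carlitz, or Lubin--Tate, torsion tower \cite{Hayes,LT}, encoded in a generating series as in \cite{AT}, and its ramification is calculated in the usual way.
The role of $p$th powers of one-units is familiar from class field theory.
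Writing a character as a sum of two whose conductors cannot coincide is a step in \cite{EK}.
Wewers \cite{We} uses lifts of minimal conductor for an analogous problem in mixed characteristic.
Lemma \ref{Lorderp} is the known case $n=1$, compare \cite[Lemma 4.1]{OP}.
The contribution here is to observe that this one tower can replace Witt vectors altogether, and that a minimal lift stays minimal when it is averaged over the tame group.

\section{Framework and notation}\label{Sframe}

In this section, we name the fields and groups involved and state the standard results that are used.

\subsection{The fields and the group}\label{Sgroup}

Let $K=k((t))$ and fix a separable closure $K^s$.
Choose $z\in K^s$ with $z^m=t$, and set $F=K(z)=k((z))$ and $\Gamma=\Gal(K^s/F)$.
The class of $t$ generates $K^*/(K^*)^m$, so by Kummer theory $F$ is the only cyclic extension of $K$ of degree $m$ in $K^s$.
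Let $v$ be the valuation of $K^s$ with $v(z)=1$.
Every finite extension $E/F$ in $K^s$ is totally ramified, with normalized valuation $v_E=[E:F]\,v$.

Write $G=P\rtimes\langle c\rangle$, where $P=\langle\sigma\rangle$ and $c$ has order $m$.
Then $c\sigma c^{-1}=\sigma^a$ with $a^m\equiv1\bmod p^n$.
By Hensel's lemma, we may take $a\in\ZZ_p$ with $a^m=1$.
Let $\alpha\in\FF_p^*\subset k^*$ be the residue of $a$.
An $m$th root of unity in $\ZZ_p$ is determined by its residue.
Hence $a^p=a$, and $c^i$ commutes with $\sigma$ exactly when $\alpha^i=1$.
It follows that $\alpha$ has order $m/m'$.

\subsection{Ramification groups}\label{Sram}

Let $H$ be the group of a Galois extension $E/E_0$, with both fields finite over $K$, and let $\pi$ be a uniformizer of $E$.
For $g\in H$, the number $\ell(g)=v_E(g(\pi)/\pi-1)$ is independent of $\pi$.
For real $x\geq0$, the lower and upper ramification groups are defined by
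\[
H_x=\{g\in H\mid \ell(g)\geq x\},\qquad
\varphi(x)=\int_0^x\frac{dy}{[H:H_y]},\qquad
H^{\varphi(x)}=H_x .
\]
We use two facts about them.
\begin{description}
\item[(R1)] $H_1$ is the unique Sylow $p$-subgroup of $H$ \cite[IV, \S2]{Se}.
\item[(R2)] If $H'$ is normal in $H$, then $(H/H')^w$ is the image of $H^w$ \cite[IV, Prop.\ 14]{Se}.
\end{description}
By (R2), there are closed subgroups $\Gamma^w\subset\Gamma$ whose image in each finite Galois group $H$ over $F$ is $H^w$.
By (R1), the positive upper breaks, or \emph{upper jumps}, of a $G$-Galois extension of $K$ are the numbers
\[
u_i=\inf\{u>0 : |G^u|\leq p^{n-i}\},\qquad 1\leq i\leq n.
\]
The proof will show that they are distinct.

\subsection{Characters and conductors}\label{Schar}

Let $X$ be the $\ZZ_p$-module of continuous homomorphisms from $\Gamma$ to the discrete group $\QQ_p/\ZZ_p$.
We call its elements \emph{characters}; each has finite $p$-power order.
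The \emph{conductor} of $\chi\in X$ is
\[
s(\chi)=\inf\{w>0\mid\chi(\Gamma^w)=0\}.
\]
The characters vanishing on a given $\Gamma^w$ form a submodule.
Thus $s(b\chi)\leq s(\chi)$ for $b\in\ZZ_p$, and
\begin{equation}\label{Emax}
s(\chi+\chi')\leq\max\{s(\chi),s(\chi')\},\quad\text{with equality if } s(\chi)\neq s(\chi').
\end{equation}

For $f\in F$, choose $y\in K^s$ with $y^p-y=f$.
Then $g(y)-y\in\FF_p=\ZZ/p$ for $g\in\Gamma$, and we put $\psi_f(g)=(g(y)-y)/p\in\QQ_p/\ZZ_p$.
Artin--Schreier theory states that $f\mapsto\psi_f$ is an additive map from $F$ onto $\{\chi\in X\mid p\chi=0\}$ with kernel $\{h^p-h\mid h\in F\}$ \cite[X, \S3]{Se}.
This kernel contains $k[[z]]$ by Hensel's lemma, and it contains $bz^{-pe}-b^{1/p}z^{-e}$ for $b\in k$ and $e\geq1$.
So every character of order $p$ equals $\psi_f$ for some $f$ having a pole of order prime to $p$.

\section{Wild cyclic characters}\label{Scyclic}

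The goal of this section is to divide characters by $p$ while controlling their conductors.
The tame action plays no part yet.

\subsection{An explicit tower}

For $r\geq1$, let $U_r$ be the multiplicative group $1+T^r\FF_p[[T]]$, and let $U=U_1$.

\begin{lemma}\label{Ltower}
Suppose $f\in F$ has a pole of order $j$ with $p\nmid j$.
Choose $y_r\in K^s$ such that
\[
y_0=1,\qquad y_r^p-y_r=fy_{r-1}\quad(r\geq1),
\]
and let $\Gamma$ act on $Y=\sum_{r\geq0}y_rT^r$ through its coefficients.
Then $\rho(g)=g(Y)/Y$ defines a continuous homomorphism $\rho:\Gamma\to U$, and $\rho(\Gamma^w)=U_{\lceil w/j\rceil}$ for all $w>0$.
\end{lemma}

\begin{proof}
Raising coefficients to the $p$th power is a ring endomorphism of $K^s[[T]]$, and it multiplies both $Y$ and $g(Y)$ by $1+fT$.
It therefore fixes $\rho(g)$, so $\rho(g)\in U$.
Since $\Gamma$ acts trivially on $U$, the map $\rho$ is a homomorphism.
Fix $N\geq1$ and let $E=F(y_1,\ldots,y_N)$.
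An element $g$ fixes $E$ exactly when $\rho(g)\in U_{N+1}$.
Thus $\rho$ is continuous, $E/F$ is Galois, and $H=\Gal(E/F)$ embeds in the group $U/U_{N+1}$ of order $p^N$.

Let $b_r=(p^r-1)/(p-1)$.
By induction on $r\geq 1$, the element $fy_{r-1}$ has negative valuation, $p\,v(y_r)=v(y_{r-1})-j$, and $v(y_r)=-jb_r/p^r$.
As $p\nmid jb_N$, this forces $[E:F]=p^N$.
Hence $H=U/U_{N+1}$ and
\begin{equation}\label{Eval}
v_E(y_{N-r})=-jp^rb_{N-r}=jb_r-jb_N\qquad(0\leq r\leq N).
\end{equation}

The integer $d=v_E(y_N)$ is prime to $p$, so Hensel's lemma gives a uniformizer $\pi$ of $E$ with $y_N=\pi^d$.
For $g\in H$, the unit $g(\pi)/\pi$ has residue $1$ by (R1).
Since $p\nmid d$, it follows that $\ell(g)=v_E(g(y_N)/y_N-1)$.
Suppose $g$ corresponds to $1+e_rT^r+\cdots+e_NT^N$ with $e_r\neq0$.
The coefficient of $T^N$ in $g(Y)=\rho(g)Y$ shows that
\[
g(y_N)-y_N=e_ry_{N-r}+\cdots+e_Ny_0 .
\]
By (\ref{Eval}), the first term has strictly the smallest valuation, and $\ell(g)=jb_r$.

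Consequently $H_x=U_r/U_{N+1}$ when $jb_{r-1}<x\leq jb_r$ and $1\leq r\leq N$.
This interval has length $jp^{r-1}$ and this subgroup has index $p^{r-1}$, so $\varphi(jb_r)=jr$.
Therefore $H^w$ is the image of $U_{\lceil w/j\rceil}$ for every $w>0$.
The closed subgroups $\rho(\Gamma^w)$ and $U_{\lceil w/j\rceil}$ thus agree modulo every $U_{N+1}$, and so are equal.
\end{proof}

\begin{example}
For $p=2$, the group $U/U_3$ is cyclic of order $4$.
So $y_1^2-y_1=f$ and $y_2^2-y_2=fy_1$ define a $\ZZ/4$-Galois extension with upper jumps $j$ and $2j$.
These are the first two equations of the $\ZZ/8$-example in \cite[\S6]{OP}.
\end{example}

\subsection{Dividing a character by $p$}

\begin{definition}
A \emph{minimal chain} over $\chi\in X$ is a sequence of characters $\chi_0=\chi,\chi_1,\chi_2,\ldots$ such that $p\chi_{i+1}=\chi_i$ and $s(\chi_i)=p^is(\chi)$ for all $i\geq0$.
\end{definition}

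\begin{lemma}\label{Lchain}
If $f\in F$ has a pole of order $j$ with $p\nmid j$, then $s(\psi_f)=j$ and there is a minimal chain over $\psi_f$.
\end{lemma}

\begin{proof}
We construct homomorphisms $\lambda_i:U\to\QQ_p/\ZZ_p$ vanishing on $U_{p^i+1}$, starting from $\lambda_0(1+e_1T+\cdots)=e_1/p$.
Since $h(T)^p=h(T^p)$ for $h\in U$, the $p$th power map induces an injection
\[
U/U_{p^i+1}\hookrightarrow U/U_{p^{i+1}+1}.
\]
The group $\QQ_p/\ZZ_p$ is divisible, so $\lambda_i$ extends along this injection.
The extension $\lambda_{i+1}$ satisfies $\lambda_{i+1}(h^p)=\lambda_i(h)$, that is, $p\lambda_{i+1}=\lambda_i$.

Now $\lambda_i(1+T^{p^i})=p^i\lambda_i(1+T)=\lambda_0(1+T)\neq0$.
Thus $\lambda_i$ vanishes on $U_r$ exactly when $r>p^i$, and Lemma \ref{Ltower} gives $s(\lambda_i\circ\rho)=p^ij$.
Finally $\lambda_0\circ\rho=\psi_f$, because the coefficient of $T$ in $\rho(g)$ is $g(y_1)-y_1$.
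\end{proof}

\begin{proposition}\label{Pchain}
For every $\chi\in X$, there is a minimal chain over $\chi$, the conductor $s(\chi)$ is an integer, and $s(\chi)\geq p\,s(p\chi)$.
\end{proposition}

\begin{proof}
We use induction on the order of $\chi$; for $\chi=0$, take the zero chain.
Suppose $\chi\neq0$, and let $(\eta_i)$ be a minimal chain over $p\chi$.
The character $\theta=\chi-\eta_1$ is killed by $p$.
If $\theta=0$, let $(\theta_i)$ be the zero chain.
Otherwise, by Section \ref{Schar} and Lemma \ref{Lchain}, there is a minimal chain $(\theta_i)$ over $\theta$, and $s(\theta)$ is an integer prime to $p$.
In that case $s(\theta)\neq p\,s(p\chi)$, since $s(p\chi)$ is an integer.

Put $\chi_i=\eta_{i+1}+\theta_i$, so that $\chi_0=\chi$ and $p\chi_{i+1}=\chi_i$.
In both cases, (\ref{Emax}) gives
\[
s(\chi_i)=p^i\max\{p\,s(p\chi),\,s(\theta)\}\qquad(i\geq0).
\]
All three assertions follow.
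\end{proof}

\section{The tame action}\label{Stame}

In this section, we describe $G$-Galois extensions of $K$ by eigenvectors in $X$, and we find the conductors of the eigenvectors of order $p$.

\subsection{Eigenspaces and cyclic-by-tame extensions}\label{Seigen}

Given a primitive $m$th root of unity $\zeta\in k$, choose $\gamma\in\Gal(K^s/K)$ with $\gamma(z)=\zeta z$.
Define an operator $C$ on $X$ by $(C\chi)(g)=\chi(\gamma g\gamma^{-1})$, and let
\[
X_\zeta=\{\chi\in X\mid C\chi=a\chi\}.
\]
Conjugation by $\Gamma$ does not change a character, so $C$ depends only on $\zeta$, and $C^m=1$.
Since $\gamma$ preserves $F$ and $v$, it normalizes each $\Gamma^w$, and so $C$ preserves conductors.
As $a^m=1$ and $m\in\ZZ_p^*$, the average
\[
\epsilon=\frac1m\sum_{i=0}^{m-1}a^{-i}C^i
\]
is a projection of $X$ onto $X_\zeta$.
By (\ref{Emax}), it satisfies $s(\epsilon\chi)\leq s(\chi)$.

\begin{lemma}\label{Ldict}
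There is a $G$-Galois extension of $K$ with upper jumps $u_1,\ldots,u_n$ if and only if, for some primitive $m$th root of unity $\zeta$, some $\chi\in X_\zeta$ of order $p^n$ satisfies $s(p^{n-i}\chi)=mu_i$ for $1\leq i\leq n$.
\end{lemma}

\begin{proof}
Suppose $L/K$ is a $G$-Galois extension in $K^s$.
Then $L^P=F$.
Composing $\Gamma\to P$ with an embedding of $P$ in $\QQ_p/\ZZ_p$ gives a character $\chi$ of order $p^n$.
The relation $c\sigma c^{-1}=\sigma^a$ says that $\chi\in X_\zeta$ for $\zeta=c(z)/z$.

Conversely, suppose $\chi\in X_\zeta$ has order $p^n$.
Its kernel is normalized by $\Gamma$ and by $\gamma$, so the fixed field $L$ of the kernel is Galois over $K$.
The group $\Gal(L/F)$ is cyclic of order $p^n$, and $\gamma$ acts on it as the $a$th power map.
The restriction of $\gamma^{p^n}$ to $L$ maps to a generator of $\Gal(F/K)$, has trivial $m$th power because $\gamma^m\in\Gamma$, and acts on $\Gal(L/F)$ through $a^{p^n}=a$.
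Hence $\Gal(L/K)\simeq G$.

It remains to compare the jumps of $L/K$ with $\chi$.
For $x>0$, (R1) gives $G_x=P_x$, so $[G:G_x]=m[P:P_x]$.
Thus $G^u=P^{mu}\simeq\chi(\Gamma^{mu})$ for $u>0$.
This cyclic group has order at most $p^{n-i}$ exactly when $p^{n-i}\chi$ vanishes on $\Gamma^{mu}$.
So the $i$th upper jump of $L/K$ is $s(p^{n-i}\chi)/m$.
\end{proof}

\subsection{The case of characters of order $p$}

\begin{lemma}\label{Lorderp}
The conductors of the characters of order $p$ in $X_\zeta$ form the set
\[
J_\zeta=\{j\in\ZZ\mid j>0,\ p\nmid j,\ \zeta^j=\alpha\}.
\]
\end{lemma}

\begin{proof}
If $y^p-y=f$ and $y'=\gamma^{-1}(y)$, then $\gamma g\gamma^{-1}(y)-y=\gamma(g(y')-y')=g(y')-y'$ for $g\in\Gamma$.
Hence $C\psi_f-a\psi_f=\psi_h$, where $h=\gamma^{-1}(f)-\alpha f$.

For $j\in J_\zeta$, take $f=z^{-j}$.
Then $h=0$, so $\psi_f\in X_\zeta$, and $s(\psi_f)=j$ by Lemma \ref{Lchain}.
Conversely, a character of order $p$ is $\psi_f$ for some $f$ with a pole of order $j$ prime to $p$, and its conductor is $j$.
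If $\zeta^j\neq\alpha$, then $h$ also has a pole of order $j$.
Then $\psi_h\neq0$ by Lemma \ref{Lchain}, so $\psi_f\notin X_\zeta$.
\end{proof}

\section{Main results}\label{Smain}

We first solve the problem of dividing by $p$ inside $X_\zeta$.
The theorem follows by applying the solution repeatedly.

\subsection{An equivariant embedding problem}

The next result is a counterpart, for characters, of \cite[Prop.\ 5.1]{OP} together with its converse.

\begin{proposition}\label{Plift}
Suppose $\chi\in X_\zeta$ has conductor $w$.
The conductors of the solutions $\chi'\in X_\zeta$ of $p\chi'=\chi$ are exactly $pw$ and the elements of $J_\zeta$ larger than $pw$.
\end{proposition}

\begin{proof}
By Proposition \ref{Pchain}, $w$ is an integer and there is $\chi_1\in X$ with $p\chi_1=\chi$ and $s(\chi_1)=pw$.
Its average $\eta=\epsilon\chi_1$ lies in $X_\zeta$ and satisfies $p\eta=\epsilon\chi=\chi$ and $s(\eta)\leq pw$.
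The inequality in Proposition \ref{Pchain} then shows that $s(\eta)=pw$.

The other solutions in $X_\zeta$ are the sums $\eta+\theta$ with $\theta\in X_\zeta$ of order $p$.
By Lemma \ref{Lorderp}, $s(\theta)$ ranges over $J_\zeta$, which does not contain $pw$.
So $s(\eta+\theta)=\max\{pw,s(\theta)\}$ by (\ref{Emax}).
\end{proof}

\subsection{The possible upper jumps}

We now restate Theorem \ref{Tmain} in terms of $w_i=mu_i$ and prove it.

\begin{theorem}\label{Tfinal}
Rational numbers $w_1/m\leq\cdots\leq w_n/m$ are the upper jumps of some $G$-Galois extension of $K$ exactly when:
\begin{description}
\item[(a)] each $w_i$ is a positive integer;
\item[(b)] $\gcd(m,w_1)=m'$;
\item[(c)] $p\nmid w_1$, and each $w_i$ with $i>1$ either equals $pw_{i-1}$ or is larger than $pw_{i-1}$ and prime to $p$;
\item[(d)] $w_1\equiv\cdots\equiv w_n\bmod m$.
\end{description}
\end{theorem}

\begin{proof}
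The characters of order $p^n$ in $X_\zeta$ are obtained by choosing one of order $p$ and dividing it by $p$ inside $X_\zeta$ a total of $n-1$ times.
So by Lemma \ref{Ldict}, Lemma \ref{Lorderp} and Proposition \ref{Plift}, the extension exists if and only if some primitive $m$th root of unity $\zeta$ has the following property:
\begin{equation}\label{Estar}
w_1\in J_\zeta,\ \text{ and for $i>1$, either } w_i=pw_{i-1} \text{ or } pw_{i-1}<w_i\in J_\zeta.
\end{equation}
Since $\alpha^p=\alpha$, the equation $\zeta^w=\alpha$ implies $\zeta^{pw}=\alpha$.
Thus (\ref{Estar}) holds exactly when (a) and (c) hold and $\zeta^{w_i}=\alpha$ for all $i$.
As $\zeta$ has order $m$, the last requirement amounts to (d) together with $\zeta^{w_1}=\alpha$.

It remains to check that (b) holds if and only if $\zeta^{w_1}=\alpha$ for some primitive $\zeta$.
For every primitive $\zeta$, the order of $\zeta^{w_1}$ is $m/\gcd(m,w_1)$, while $\alpha$ has order $m/m'$.
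So the equation implies (b).
Conversely, assume (b) and take any primitive $\zeta$.
Then $\zeta^{w_1}$ and $\alpha$ generate the same subgroup of $k^*$, so $\alpha=\zeta^{\beta w_1}$ for some $\beta$ prime to $m/m'$.
Because $(\ZZ/m)^*\to(\ZZ/(m/m'))^*$ is surjective, $\beta$ can be chosen prime to $m$.
Then $\zeta^\beta$ is the required primitive root.
\end{proof}

\end{document}
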